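\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thr}{Theorem}
\newtheorem{lem}[thr]{Lemma}
\newtheorem{cor}[thr]{Corollary}
\newtheorem{obs}[thr]{Observation}
\newtheorem{conj}[thr]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thr]{Definition}
\newtheorem{quest}[thr]{Question}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\one{\mathbf{1}}
\def\eps{\varepsilon}
\def\xc{\operatorname{xc}}
\def\rk{\operatorname{rank}_+}
\def\vol{\operatorname{vol}}
\def\conv{\operatorname{conv}}

\begin{document}

\title{Square-root extensions of lattice polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every fixed dimension $d\geqslant2$, the largest extension complexity of a lattice polytope of volume at most $V$ is $V^{(d-1)/(2d+2)}$ up to logarithmic factors, which is the square root of the largest number of vertices. A lattice polytope with $n$ vertices and volume polynomial in $n$ has extension complexity at most $n^{1-1/(\lfloor d/2\rfloor+1)+o(1)}$.
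\end{abstract}

\maketitle

A count of parameters shows that, in the worst case, a linear program with auxiliary variables cannot describe a polytope with fewer inequalities than about the square root of the number of its vertices. Shitov~\cite{Shi} proved that a polynomial saving is always possible for polygons. We study how large the saving is in the plane and in higher dimensions.

\begin{quest}\label{q}
For fixed $d$, how many facets does one need to represent any $d$-dimensional polytope of a given size as a projection of another polytope?
\end{quest}

We answer this question up to logarithmic factors for lattice polytopes measured by their volume. We also give a partial answer when the size is the number of vertices.

\section{Introduction}

The \emph{extension complexity} $\xc(P)$ of a polytope $P$ is the least number of facets of a polytope that can be mapped onto $P$ by an affine map. It is convenient to treat this quantity in terms of functions on the vertex set.

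Let $F$ be a family of nonnegative functions on a finite set $X$. We write $\rk(X,F)$ for the least number of nonnegative functions on $X$, to be called \emph{generators}, such that every $f\in F$ is a nonnegative linear combination of them. This is the \emph{nonnegative rank} of the matrix $(f(x))$. For $S\subset X$, the notation $\rk(S,F)$ refers to the restrictions to $S$. Clearly, this quantity is subadditive over disjoint sets $S$ and does not exceed $|S|$.

A \emph{slack function} of a facet of a full-dimensional polytope $P$ is a nonzero affine function that is nonnegative on $P$ and vanishes on this facet.

\begin{thr}[Yannakakis~\cite{Yan}]\label{yan}
If $X$ is the vertex set of $P$, and $F$ consists of one slack function for each facet, then $\xc(P)=\rk(X,F)$.
\end{thr}

Throughout the paper, $d\geqslant2$ is fixed, polytopes in $\R^d$ are full-dimensional, and the implied constants depend only on $d$. We set
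$$\theta=\frac{d-1}{d+1},\qquad k=\left\lfloor\frac d2\right\rfloor.$$

\section{Polytopes of fixed dimension}\label{secres}

Fiorini, Rothvo{\ss} and Tiwary~\cite{FRT} showed that generic $n$-gons have extension complexity $\Omega(\sqrt n)$, and that some lattice $n$-gons of polynomial size require $\Omega(\sqrt{n/\log n})$. Padrol~\cite{Pad} extended the first bound to all dimensions. Averkov, Kaibel and Weltge~\cite{AKW} improved the second one to $\sqrt n/15$ for polygons with vertices in the $n^2\times n^4$ grid.

The best upper bound in the literature for all $n$-gons is Shitov's $147\,n^{2/3}$, see~\cite{Shi}. Kwan, Sauermann and Zhao~\cite{KSZ} reached the square root of the number of vertices for polygons inscribed in a circle, and for random polytopes in a ball or on a sphere of any fixed dimension. They asked whether $O(\sqrt n)$ holds for all $d$-polytopes with $n$ vertices, and whether even $o(n)$ holds for $d\geqslant3$. Recently, Black, Hertrich, Kober and Loho~\cite{BHKL} proved the bound $O(\sqrt n)$ for a relaxed measure, the virtual extension complexity of polygons.

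Our first result concerns \emph{lattice} polytopes, whose vertices lie in $\Z^d$. Their number of vertices is controlled by the following classical bound, which is tight.

\begin{thr}[Andrews~\cite{And}]\label{andrews}
A lattice polytope in $\R^d$ of volume $V>0$ has $O(V^\theta)$ vertices.
\end{thr}

We show that extended formulations halve this exponent, in every dimension and with no further assumption on the polytope.

\begin{thr}\label{thrvol}
Let $V$ be large. Every lattice polytope $P\subset\R^d$ of volume at most $V$ satisfies
$$\xc(P)=O\bigl(V^{\theta/2}\log^dV\bigr),$$
and some such polytope satisfies $\xc(P)=\Omega\bigl(V^{\theta/2}/\sqrt{\log V}\bigr)$.
\end{thr}

The same construction extends the result of~\cite{KSZ} from the ball to all convex bodies, at the price of a logarithmic factor. For the ball, the order is $m^{\theta/2}$ by~\cite{KSZ}, so the exponent below cannot be lowered.

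\begin{thr}\label{thrrand}
Let $P$ be the convex hull of $m$ independent uniform points in an arbitrary convex body in $\R^d$. Then $\xc(P)=O(m^{\theta/2}\log^{d+1}m)$ with probability $1-o(1)$.
\end{thr}

Theorem~\ref{thrvol} says nothing about a polytope with few vertices and a large volume. Our second main result covers this case, and it allows real coordinates. The \emph{spread} of a polytope is the largest ratio of two positive values that a slack function of a facet takes at the vertices.

\begin{thr}\label{thrvert}
If $P\subset\R^d$ has $n\geqslant16$ vertices and spread at most $\Delta$, then
$$\xc(P)\leqslant n^{1-\frac1{\lfloor d/2\rfloor+1}}\,e^{O(E)},\quad\mbox{where}\quad E=\bigl(\log(n\Delta)\,\log n\,\log\log n\bigr)^{1/3}.$$
\end{thr}

The last factor is $n^{o(1)}$ whenever $\log\Delta=o(\log^2n/\log\log n)$. A lattice polytope has spread at most $d!\vol P$. Indeed, fix $d$ affinely independent vertices of a facet; then $d!$ times the volume of the simplex they span with a point $x\in P$ is a slack function, and it is integral at the vertices.

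\begin{cor}\label{corlat}
A lattice polytope in $\R^d$ with $n$ vertices and volume $n^{O(1)}$ has extension complexity at most $n^{1-1/(\lfloor d/2\rfloor+1)+o(1)}$.
\end{cor}

For $d=2,3$ the exponent is $1/2$, which is optimal because of the polygons in~\cite{AKW} and the pyramids over them. For $d=4,5$ it is $2/3$, the exponent that~\cite{Shi} gives in the plane. We stress that Theorem~\ref{thrvert} is void when the spread is very large, so it does not settle the questions of~\cite{KSZ} for arbitrary real polytopes.

\section{Preliminaries}

We need three elementary facts. The symbol $\one_T$ stands for the indicator function of a set $T$, and $[r]=\{1,\ldots,r\}$.

\begin{obs}\label{obsgrid}
Let $0<\delta\leqslant1$. The unit ball of a normed space of dimension at most $d+1$ is covered by the convex hulls of $O(\delta^{-d-1})$ finite sets, called \emph{cells}, each of which has at most $2^{d+1}$ elements and diameter at most $\delta$.
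\end{obs}

\begin{proof}
The coordinates in an Auerbach basis place the unit ball inside the cube with coordinates in $[-1,1]$, and the basis vectors have norm one. Split this cube into cubes of side at most $\delta/(d+1)$, and take their vertex sets.
\end{proof}

\begin{obs}\label{obsslab}
Let $f$ be an affine function whose range on a convex body $Q\subset\R^d$ has length $w>0$. Then a slab $\{a\leqslant f\leqslant a+\tau\}$ contains at most the fraction $d\tau/w$ of the volume of $Q$.
\end{obs}

\begin{proof}
Write $\vol Q=\int\alpha(t)\,dt$, where $\alpha(t)$ is the suitably normalized area of the section $Q\cap\{f=t\}$. Joining this section to two points at which $f$ is extreme gives a double cone of volume $\alpha(t)w/d$. So $\alpha(t)\leqslant d\vol Q/w$ for all $t$.
\end{proof}

\begin{lem}\label{lemhash}
Let $\mathcal N$ be a family of subsets of a finite set $U$, each of size at most a positive integer $M$. Let $K$ be a positive integer with $2^K>\sum_{N\in\mathcal N}|N|$. Then there are at most $2MK$ subsets of $U$, called \emph{classes}, such that

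(a) every element of $U$ lies in at most $K$ classes,

(b) for all $N\in\mathcal N$ and $x\in N$, some class $T$ satisfies $T\cap N=\{x\}$.
\end{lem}

\begin{proof}
Take the color classes of $K$ independent random colorings of $U$ with $2M$ colors. One coloring fails to give (b) for a fixed pair $(N,x)$ with probability at most $1/2$. The union bound completes the proof.
\end{proof}

Both of our constructions use the following mechanism. One generator $\one_T$ serves all the points of $T$, because a given slack function is small at no more than one of them. The error that it makes at the other points of $T$ is linear in the slack function, and it is absorbed there because the slack is large. This sharing goes back to Shitov's gluing of three-dimensional extensions~\cite{Shi} and to the coloring argument of Kwan, Sauermann and Zhao~\cite{KSZ}. Our use of Observation~\ref{obsgrid} replaces the `lampshades' of~\cite{KSZ}. What we add is a way to guarantee that the slack is large enough without any assumption on the curvature of the boundary or the distribution of the vertices.

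In Sections~\ref{seccap} and~\ref{secglue} we do this by grouping the facets, and Section~\ref{secappl} derives Theorems~\ref{thrvol} and~\ref{thrrand}. In Sections~\ref{secreg} and~\ref{sectree} we group the vertices instead, and Section~\ref{seccompl} completes the proof of Theorem~\ref{thrvert}.

\section{Caps}\label{seccap}

A \emph{cap} of a convex body $Q$ is its intersection with a closed half-space. The \emph{wet part} $W(Q,v)$ is the union of all caps of volume at most $v$. We use the economic cap covering theorem and the bound on the wet part due to B\'ar\'any and Larman~\cite{BL}, see also~\cite{Bar89} and the survey~\cite{Bar08}.

\begin{thr}\label{thrcover}
There is $\eps_0>0$ depending only on $d$ such that, for every convex body $Q\subset\R^d$ and $v=\eps\vol Q>0$, the following hold.

(a) The wet part $W(Q,v)$ has volume $O(\eps^{1-\theta}\vol Q)$.

(b) If $\eps\leqslant\eps_0$, there are $O(\eps^{-\theta})$ caps, each of volume $O(v)$, such that every cap of volume at most $v$ is contained in one of them.
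\end{thr}

The count in (b) comes from (a), since the covering caps contain pairwise disjoint subsets of $W(Q,v)$ of volume $\Omega(v)$ each. We take $\eps_0$ small enough that none of the covering caps is the whole of $Q$.

Nested caps of comparable volume are defined by comparable functions.

\begin{lem}\label{lemcomp}
Let $f,h$ be affine functions with minimum $0$ on a polytope $P$. Assume that the caps $C_f=P\cap\{f\leqslant1\}$ and $C_h=P\cap\{h\leqslant1\}$ satisfy $C_f\subset C_h$ and $\vol C_h\leqslant a\vol C_f$. Then everywhere on $P$ we have
$$h\leqslant\max(1,f),\qquad f\leqslant da\max(1,h).$$
\end{lem}

\begin{proof}
The first inequality is clear on $C_f$. Let $z\in P$ have $s=f(z)>1$, and choose $p\in P$ with $f(p)=0$. The point $q=p+(z-p)/s$ lies in $C_f$, so $h(z)/s\leqslant h(q)\leqslant1$.

For the second inequality, apply Observation~\ref{obsslab} to the body $C_h$ and the slab $\{0\leqslant f\leqslant1\}$. This gives $f\leqslant da$ on $C_h$. The argument above, with the roles of $f$ and $h$ exchanged, extends the bound to $P$.
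\end{proof}

\section{Gluing caps together}\label{secglue}

The next theorem bounds the extension complexity of any polytope by the number of vertices that its small caps contain.

\begin{thr}\label{thrglue}
There is a constant $c=c(d)$ with the following property. Let $P\subset\R^d$ be a polytope with vertex set $X$ of size $n$, let $0<\eps\leqslant\eps_0$, and put $L=\log(n/\eps)$. Let $M$ be a positive integer such that, for every cap $C$ of volume at most $cL^d\eps\vol P$, the set $C\cap X$ either lies in a hyperplane or has at most $M$ points. Then
$$\xc(P)=O\bigl(\eps^{-\theta}+ML\bigr).$$
\end{thr}

\begin{proof}
Put $v=\eps\vol P$, and let $C_1,\ldots,C_m$ be the caps from Theorem~\ref{thrcover}(b). We may assume that they have positive volume, and we write $C_i=P\cap\{h_i\leqslant1\}$ with $\min_Ph_i=0$. Scale the slack function $f$ of each facet so that $P\cap\{f\leqslant1\}$ has volume $v$, and \emph{assign} $f$ to an index $i$ for which this cap lies in $C_i$. We equip the affine functions with the norm
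$$\|g\|_i=\max_{P}\frac{|g|}{\max(1,h_i)}.$$
By Lemma~\ref{lemcomp}, there is a constant $a\geqslant1$ such that every $f$ assigned to $i$ satisfies
\begin{equation}\label{eqcomp}
\|f\|_i\leqslant a,\qquad\mbox{and}\qquad f\geqslant h_i\mbox{ at all points of $P$ with $h_i>1$.}
\end{equation}

Let $K=\lfloor\log_2(mn)\rfloor+1=O(L)$, and define
$$N_i=X\cap\{h_i\leqslant2\},\qquad N_i^+=X\cap\{h_i\leqslant6aK\}.$$
The cap $P\cap\{h_i\leqslant6aK\}$ lies in the image of $C_i$ under the homothety of ratio $6aK$ centered at a point of $P$ with $h_i=0$. So its volume is at most $cL^dv$ for a suitable $c$, and one of the following cases holds for each $i$.

\textit{Case 1.} The set $N_i^+$ lies in a hyperplane. A facet assigned to $i$ has all its vertices in $N_i^+$, so it spans this hyperplane. Hence there is at most one such facet, and we take its slack function as a generator.

\textit{Case 2.} We have $|N_i^+|\leqslant M$. We apply Lemma~\ref{lemhash} once, to the family of all the sets $N_i^+$ of this kind, and we take the indicators of the $2MK$ classes as generators. For $x\in N_i$, fix a class $T(i,x)$ that meets $N_i^+$ in $x$ only.

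Use Observation~\ref{obsgrid} to cover the ball of radius $a$ in the norm $\|\cdot\|_i$ by the convex hulls of $O(1)$ cells of diameter at most $1/2$. Keep only those cells whose convex hull contains a function assigned to $i$. By~\eqref{eqcomp}, every element $g$ of a kept cell satisfies
$$|g|\leqslant3a\ \mbox{ on }N_i,\qquad g\geqslant h_i/2\ \mbox{ on }X\setminus N_i.$$
For each such $g$, we define the following function on $X$:
$$\widetilde g=g-\sum_{x\in N_i}g(x)\,\one_{T(i,x)}.$$
It vanishes on $N_i$, and it equals $g\geqslant0$ on $N_i^+\setminus N_i$. The classes $T(i,x)$ are distinct for distinct $x$, so a vertex outside $N_i^+$ lies in at most $K$ of them. At such a vertex we get $\widetilde g\geqslant3aK-3aK=0$. So $\widetilde g$ is nonnegative, and we take it as a generator.

Any $f$ assigned to $i$ is a convex combination $\sum\alpha_gg$ of the elements of a kept cell, and then
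$$f=\sum_g\alpha_g\,\widetilde g+\sum_{x\in N_i}f(x)\,\one_{T(i,x)}$$
is a nonnegative combination of generators. We have used $O(m+MK)$ generators in total, and Theorem~\ref{yan} applies.
\end{proof}

\section{Lattice polytopes and random polytopes}\label{secappl}

\begin{proof}[Proof of Theorem~\ref{thrvol}]
For the upper bound, we apply Theorem~\ref{thrglue} with $\eps=V^{-1/2}$. Theorem~\ref{andrews} gives $L=O(\log V)$, so the relevant caps have volume $O(\sqrt V\log^dV)$. If the vertices of $P$ in such a cap do not lie in a hyperplane, they are the vertices of a full-dimensional lattice polytope inside this cap. So Theorem~\ref{andrews} allows us to take
$$M=O\bigl(V^{\theta/2}\log^{d\theta}V\bigr),$$
and the bound follows because $d\theta+1\leqslant d$.

The lower bound is a routine application of Theorem~1 in~\cite{AKW}. It states that, if $q\geqslant2$ polytopes of positive dimension lie in the ball of radius $\rho$ about the origin of $\R^d$ and have pairwise Hausdorff distances at least $\sigma$, then one of them satisfies
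\begin{equation}\label{eqakw}
\xc^2\geqslant\frac{\log_2q}{8d\,\bigl(1+\log_2(2\rho/\sigma)+\log_2\log_2q\bigr)}.
\end{equation}
Let $R=\lfloor(V/d)^{1/(d+1)}\rfloor$. The points $p_z=(z,|z|^2)$ with $z\in\{0,\ldots,R-1\}^{d-1}$ lie in a box of volume at most $V$. Fix $d+1$ affinely independent points among them, and consider the convex hulls of all the subsets containing these. The function
$$(u,t)\mapsto t-2\langle z,u\rangle+|z|^2$$
vanishes at $p_z$, is at least $1$ at the other points, and has gradient of length $O(R)$. So we can use~\eqref{eqakw} with $\log_2q=R^{d-1}-d-1$, $\rho=O(R^2)$ and $\sigma=\Omega(1/R)$. Since $R^{d-1}=\Theta(V^\theta)$, we are done.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thrrand}]
Assume that the body $Q$ has volume one. Put $\tau=C\log m/m$ with a large constant $C$, and let $W=W(Q,\tau)$. Half-spaces have VC-dimension $d+1$, and so their intersections with the fixed set $W$ have bounded VC-dimension too. By the relative deviation inequalities of Vapnik and Chervonenkis (see~\cite[Section~5.1]{BBL}), the following hold with probability $1-o(1)$ for all open and closed half-spaces $H$:

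(i) if $\vol(Q\cap H)\geqslant\tau$, then $H$ contains a sample point,

(ii) the set $W\cap H$ contains at most $2m\vol(W\cap H)+O(\log m)$ sample points.

\noindent By (i), we have $Q\setminus W\subset P$, and all the vertices of $P$ lie in $W$.

Let $H$ be a closed half-space and $w=\vol(Q\cap H)$. The set $W\cap H$ is contained in $W(Q\cap H,\tau)$, so its volume is $O(w^\theta\tau^{1-\theta})$ by Theorem~\ref{thrcover}(a). Therefore
$$w\leqslant\vol(P\cap H)+O(w^\theta\tau^{1-\theta}),$$
which gives $w=O(\vol(P\cap H)+\tau)$. Now (ii) shows that a cap of $P$ of volume $O(m^{-1/2}\log^dm)$ contains
$$O\bigl(m\,(m^{-1/2}\log^dm)^\theta\,\tau^{1-\theta}+\log m\bigr)=O\bigl(m^{\theta/2}\log^dm\bigr)$$
vertices. It remains to apply Theorem~\ref{thrglue} with $\eps=m^{-1/2}$.
\end{proof}

\section{Regular sets}\label{secreg}

We turn to Theorem~\ref{thrvert}. From now on, $X$ is a set of $n$ points affinely spanning $\R^d$, and $F$ is a family of affine functions whose values on $X$ belong to $\{0\}\cup[1,\Delta]$. The vertices and the suitably scaled slack functions of a polytope of spread at most $\Delta$ have this form.

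We fix an integer $r\geqslant2$ and a real $\eta>0$, both to be chosen in Section~\ref{seccompl}, and we put
\begin{equation}\label{eqpar}
\lambda=\frac{(4r)^{-1/\eta}}{6d},\qquad\eps=\frac\lambda\Delta,\qquad\kappa=\left(\frac\eps2\right)^{d\eta}.
\end{equation}
For a nonempty $A\subset X$ and $f\in F$, we write $\mu_f(A)=\max_Af$.

\begin{defn}
A nonempty set $A\subset X$ is \emph{regular} if, for every $f\in F$ with $\mu_f(A)>0$, at most $|A|/(4r)$ points of $A$ satisfy $f\leqslant\lambda\mu_f(A)$.
\end{defn}

We find regular sets by an extremal choice, similar to the two-ends reduction in the theory of Kakeya sets~\cite{Wol}. Let $B=\conv X-\conv X$ be the difference body, and define
$$\varphi(A)=\vol(\conv A+\eps B).$$
This function is monotone. It satisfies $\eps^d\vol B\leqslant\varphi(A)\leqslant2^d\vol B$, and hence
\begin{equation}\label{eqrange}
\bigl(\varphi(A)/\varphi(X)\bigr)^\eta\geqslant\kappa\quad\mbox{for all nonempty }A\subset X.
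\end{equation}

\begin{lem}\label{lemreg}
Every nonempty $U\subset X$ contains a regular set $A$ such that $|A|/\varphi(A)^\eta\geqslant|U|/\varphi(U)^\eta$.
\end{lem}

\begin{proof}
Let $A$ maximize $|A|/\varphi(A)^\eta$ over the nonempty subsets of $U$. Take $f\in F$ with $\mu=\mu_f(A)>0$, so that $\mu\geqslant1$, and assume that $A'=A\cap\{f\leqslant\lambda\mu\}$ is nonempty. Then the range of $f$ on the body $\conv A+\eps B$ has length at least $\mu/2$.

The linear part of $f$ is at most $\Delta$ in absolute value on $B$. So $\conv A'+\eps B$ lies in the slab $\{-\lambda\leqslant f\leqslant\lambda\mu+\lambda\}$, whose thickness is at most $3\lambda\mu$. Observation~\ref{obsslab} gives $\varphi(A')\leqslant6d\lambda\,\varphi(A)$, and the maximality of $A$ yields
$$|A'|\leqslant(6d\lambda)^\eta|A|=|A|/(4r).\qedhere$$
\end{proof}

The exponent $k=\lfloor d/2\rfloor$ enters through the shallow partition theorem, which rests on the upper bound theorem for polytopes.

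\begin{thr}[Matou\v sek~\cite{Mat}]\label{thrmat}
Let $A\subset\R^d$ be finite, let $p$ be an integer with $2\leqslant p<|A|$, and put $\rho=|A|/p$. Then $A$ can be partitioned into parts of size at least $p$ and less than $2p$ such that every closed half-space containing at most $p$ points of $A$ meets $O(\rho^{1-1/k}\log2\rho)$ parts.
\end{thr}

The original statement encloses the parts in simplices and bounds the number of simplices crossed by the boundary hyperplane; the logarithm is needed only for $d\leqslant3$. To get our form, enlarge the half-space slightly so that its boundary misses $A$. At most one part lies inside it, and every other part that it meets has points on both sides of the boundary.

We now alternate Lemma~\ref{lemreg} and Theorem~\ref{thrmat}. The point of the next lemma is that the losses caused by Lemma~\ref{lemreg} telescope, so the factor $\kappa$ is paid only once.

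\begin{lem}\label{lemtree}
Let $U\subset X$, and let $h\geqslant0$ be an integer such that $t=\lfloor\kappa|U|(4r)^{-h}\rfloor$ is positive. There are sets $A_\omega\subset U$, indexed by the words $\omega$ over $[r]$ of length at most $h$, and a positive integer $s=O(r^{1-1/k}\log r)$ with the following properties.

(a) If $\omega$ has length $h$, then $|A_\omega|\geqslant t$.

(b) If $\omega$ is shorter, then $A_{\omega1},\ldots,A_{\omega r}$ are disjoint subsets of $A_\omega$.

(c) If $\omega$ is shorter than $h$ and $\mu_f(A_\omega)>0$ for some $f\in F$, then at most $s$ letters $j$ are such that $A_{\omega j}$ contains a point with $f\leqslant\lambda\mu_f(A_\omega)$.
\end{lem}

\begin{proof}
We construct regular sets $A_\omega$ such that, for every word $\omega$ of length $l$,
\begin{equation}\label{eqinv}
|A_\omega|\geqslant|U|\,(4r)^{-l}\,\bigl(\varphi(A_\omega)/\varphi(X)\bigr)^\eta.
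\end{equation}
By~\eqref{eqrange}, this gives (a), and it gives $|A_\omega|\geqslant4r$ for $l<h$. For the empty word, we apply Lemma~\ref{lemreg} to $U$.

Given $A_\omega$ with $l<h$, we apply Theorem~\ref{thrmat} to it with $p=\lfloor|A_\omega|/(2r)\rfloor$. We have $p\geqslant2$ and $p\geqslant|A_\omega|/(4r)$, and there are at least $r$ parts. Choose $r$ of them, and let $A_{\omega j}$ be the subset that Lemma~\ref{lemreg} finds in the $j$th one. Since $\varphi$ is monotone,
$$|A_{\omega j}|\geqslant\frac{|A_\omega|}{4r}\,\bigl(\varphi(A_{\omega j})/\varphi(A_\omega)\bigr)^\eta,$$
so~\eqref{eqinv} persists. Finally, $A_\omega$ is regular, so the half-space $\{f\leqslant\lambda\mu_f(A_\omega)\}$ contains at most $p$ of its points. Now (c) follows from Theorem~\ref{thrmat}.
\end{proof}

\section{Extensions for trees}\label{sectree}

We keep the notation of Lemma~\ref{lemtree}, and we call the letters described in its item (c) \emph{bad} for the pair $(f,\omega)$. For every $\omega\in[r]^h$, we choose a set $S_\omega\subset A_\omega$ of $t$ points and label them $(\omega,1),\ldots,(\omega,t)$. The union $S$ of these sets is thus identified with $[r]^h\times[t]$.

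\begin{lem}\label{lemext}
There is a positive integer $K=O(\log n)$ such that, with $\delta=\lambda/(2K^h)$,
$$\rk(S,F)\leqslant(2sK)^h\,t+O\bigl(r^hK^h\delta^{-d-1}\bigr).$$
\end{lem}

\begin{proof}
The case $h=0$ is trivial, so we assume $h\geqslant1$; then $r^h\leqslant n$. A set of bad letters is determined by a word and a subset of $X$ cut off by a half-space. There are at most $(n+1)^{d+1}$ such subsets. So Lemma~\ref{lemhash} applies to the family of all the sets of bad letters, with $M=s$ and $K=O(\log n)$, and it gives at most $2sK$ classes in $[r]$. A \emph{block} is a product $\Gamma=T_1\times\ldots\times T_h\subset[r]^h$ of $h$ classes. There are at most $(2sK)^h$ blocks, and every word lies in at most $K^h$ of them.

For each $\omega\in[r]^h$, we equip the restrictions of affine functions to $S_\omega$ with the maximum norm, and we fix cells of diameter at most $\delta$ as in Observation~\ref{obsgrid}. The generators are of three types.

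(1) The indicators of the sets $\Gamma\times\{p\}$, where $\Gamma$ is a block and $p\in[t]$.

(2) For every $\omega\in[r]^h$, the nonnegative elements of the cells of $S_\omega$, extended by zero.

(3) For every $\omega\in[r]^h$, every block $\Gamma\ni\omega$, every cell $\mathcal C$ of $S_\omega$, and every $g\in\mathcal C$, the following function $\widehat g$. Let $N$ be the set of those $p\in[t]$ for which some element of $\mathcal C$ is negative at $(\omega,p)$. We put
$$\widehat g(\omega',p)=\begin{cases}
g(\omega,p)&\mbox{if }\omega'=\omega,\ p\notin N,\\
\delta-g(\omega,p)&\mbox{if }\omega'\in\Gamma\setminus\{\omega\},\ p\in N,\\
\delta&\mbox{if }\omega'\in\Gamma\setminus\{\omega\},\ p\notin N,\\
0&\mbox{otherwise.}
\end{cases}$$
This function is nonnegative, because $\mathcal C$ has diameter at most $\delta$ and hence $g(\omega,p)<\delta$ for $p\in N$.

The number of generators is as claimed, and it remains to express a given $f\in F$. We write $\omega_{<l}$ for the word formed by the first $l-1$ letters of $\omega$. Call $\omega\in[r]^h$ \emph{far} if, for some $l\in[h]$, the number $\mu_f(A_{\omega_{<l}})$ is positive and the $l$th letter of $\omega$ is not bad for $(f,\omega_{<l})$. In this case, let $\nu_\omega$ be this number for the smallest such $l$. Then
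\begin{equation}\label{eqfar}
\lambda\nu_\omega<f\leqslant\nu_\omega\quad\mbox{on }S_\omega.
\end{equation}
Call $\omega$ \emph{near} if it is not far and $\mu_f(A_\omega)>0$. For the remaining words, $f$ vanishes on $S_\omega$.

\textit{Near words.} Let $\omega$ be near, and put $\mu=\mu_f(A_\omega)$. For each $l$, the $l$th letter of $\omega$ is bad for $(f,\omega_{<l})$, and we choose a class $T_l$ that contains it and no other letter bad for this pair. Let $\Gamma_\omega=T_1\times\ldots\times T_h$. If $\omega'\in\Gamma_\omega\setminus\{\omega\}$ first differs from $\omega$ at position $l$, then
\begin{equation}\label{eqdom}
\omega'\mbox{ is far, and }\nu_{\omega'}=\mu_f(A_{\omega_{<l}})\geqslant\mu.
\end{equation}
In particular, distinct near words have distinct blocks.

On $S_\omega$, the function $f/\mu$ is a convex combination $\sum\alpha_gg$ of the elements of some cell $\mathcal C$. Take the set $N$ and the generators $\widehat g$ that correspond to $\omega$, $\Gamma_\omega$ and $\mathcal C$. Checking the four cases in the definition of $\widehat g$, we get
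\begin{equation}\label{eqnear}
\mu\sum_g\alpha_g\,\widehat g+\sum_{p\in N}f(\omega,p)\,\one_{\Gamma_\omega\times\{p\}}
=f\cdot\one_{S_\omega}+\delta\mu\,\one_{(\Gamma_\omega\setminus\{\omega\})\times[t]}.
\end{equation}
The left-hand side is a nonnegative combination of generators of types (1) and (3).

\textit{Far words.} Subtract from $f$ the functions~\eqref{eqnear} for all the near words. The remainder $e$ vanishes on $S_\omega$ unless $\omega$ is far. A far word $\omega$ lies in at most $K^h$ of the chosen blocks. By~\eqref{eqdom}, the function $e$ on $S_\omega$ equals $f$ minus a constant between $0$ and $K^h\delta\nu_\omega=\lambda\nu_\omega/2$. By~\eqref{eqfar}, the restriction of $e/\nu_\omega$ to $S_\omega$ is an affine function with values in $[\lambda/2,1]$. It lies in the convex hull of a cell, and all the elements of this cell are nonnegative because $\delta\leqslant\lambda/2$. So $e$ is a nonnegative combination of generators of type (2).
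\end{proof}

\section{Completing the proof}\label{seccompl}

By Theorem~\ref{yan}, the following statement implies Theorem~\ref{thrvert}.

\begin{thr}\label{thrgen}
Let $X$ and $F$ be as in Section~\ref{secreg}, let $n\geqslant16$, and let $E$ be as in Theorem~\ref{thrvert}. Then $\rk(X,F)\leqslant n^{k/(k+1)}e^{O(E)}$.
\end{thr}

\begin{proof}
Write $\ell=\log n$. We assume $E<\ell$, since otherwise the bound $\rk(X,F)\leqslant n$ suffices. We choose
$$\eta=\frac E{\log(n\Delta)},\qquad r=\left\lceil\exp\frac{\ell\log\ell}E\right\rceil.$$
From $E^3=\log(n\Delta)\,\ell\log\ell$ we get $\eta\leqslant1$ and $E^2\geqslant\ell\log\ell$. Together with~\eqref{eqpar}, this gives
$$\log r=O(E),\qquad\log\frac1\lambda=O\left(\frac{\log r}\eta\right)=O(E),\qquad\log\frac1\kappa=O\left(\eta\log\frac{2\Delta}\lambda\right)=O(E).$$
Also, $r^h\leqslant n$ implies $h\leqslant E/\log\ell$, so that $(O(\ell^2))^h=e^{O(E)}$.

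Let $U\subset X$ satisfy $\kappa|U|\geqslant1$, and let $h$ be the largest integer with $(4r)^hr^{h/k}\leqslant\kappa|U|$. Then $t\geqslant r^{h/k}/2$ in Lemma~\ref{lemtree}, and the maximality of $h$ gives
$$r^{h/k}\geqslant|U|^{1/(k+1)}e^{-O(E)}.$$
The set $S\subset U$ of Lemma~\ref{lemext} has $r^ht$ points, and it satisfies
$$\frac{\rk(S,F)}{|S|}\leqslant\left(\frac{2sK}r\right)^h+\frac{O(K^h\delta^{-d-1})}t\leqslant e^{O(E)}\,r^{-h/k}\leqslant e^{O(E)}\,|U|^{-1/(k+1)}.$$

We start with $U=X$ and remove such sets $S$ one after another, until fewer than $1/\kappa=e^{O(E)}$ points are left. Each remaining point costs one generator. By subadditivity,
$$\rk(X,F)\leqslant e^{O(E)}+e^{O(E)}\sum_{j=1}^nj^{-1/(k+1)}\leqslant n^{k/(k+1)}e^{O(E)}.\qedhere$$
\end{proof}

The result has a linear algebraic form, in which the number of columns is arbitrary.

\begin{cor}
A nonnegative integer matrix of fixed rank $d+1\geqslant3$, with $n$ rows and entries at most $n^{O(1)}$, has nonnegative rank at most $n^{1-1/(\lfloor d/2\rfloor+1)+o(1)}$.
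\end{cor}

\begin{proof}
Delete the zero rows, and choose $d+1$ columns that span the column space. Their sum is positive in every row, and we divide each row by this sum. The chosen columns now place the rows in a $d$-dimensional affine space, which they span, and every column is an affine function on it. The ratio of any two positive entries is still $n^{O(1)}$, so Theorem~\ref{thrgen} applies after a rescaling.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thrvol} determines the exponent in Question~\ref{q} for lattice polytopes of a given volume in every dimension, and Corollary~\ref{corlat} determines it for lattice polytopes with $n$ vertices and polynomial volume when $d\leqslant3$. We did not try to optimize the logarithmic factors. We do not claim that the exponent in Theorem~\ref{thrvert} is optimal for $d\geqslant4$.

The main limitation of Theorem~\ref{thrvert} is its dependence on the spread. The spread is used only through~\eqref{eqrange}, but a set of points with widely separated scales may have no large regular subset, so removing it needs another idea. In particular, for polygons with arbitrary real coordinates we do not improve on~\cite{Shi}. We expect that the assumption is not necessary.

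\begin{conj}
For fixed $d$, every $d$-dimensional polytope with $n$ vertices has extension complexity at most $n^{1-1/(\lfloor d/2\rfloor+1)+o(1)}$.
\end{conj}

\begin{thebibliography}{99}

\bibitem{And} G. E. Andrews, A lower bound for the volume of strictly convex bodies with many boundary lattice points, \textit{Trans. Amer. Math. Soc.} 106 (1963), 270--279.

\bibitem{AKW} G. Averkov, V. Kaibel, S. Weltge, Maximum semidefinite and linear extension complexity of families of polytopes, \textit{Math. Program.} 167 (2018), 381--394.

\bibitem{Bar89} I. B\'ar\'any, Intrinsic volumes and $f$-vectors of random polytopes, \textit{Math. Ann.} 285 (1989), 671--699.

\bibitem{Bar08} I. B\'ar\'any, Random points and lattice points in convex bodies, \textit{Bull. Amer. Math. Soc.} 45 (2008), 339--365.

\bibitem{BL} I. B\'ar\'any, D. G. Larman, Convex bodies, economic cap coverings, random polytopes, \textit{Mathematika} 35 (1988), 274--291.

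\bibitem{BHKL} A. E. Black, C. Hertrich, S. Kober, G. Loho, Two linear programs are better than one, arXiv:2610.15909.

\bibitem{BBL} S. Boucheron, O. Bousquet, G. Lugosi, Theory of classification: a survey of some recent advances, \textit{ESAIM Probab. Stat.} 9 (2005), 323--375.

\bibitem{FRT} S. Fiorini, T. Rothvo{\ss}, H. R. Tiwary, Extended formulations for polygons, \textit{Discrete Comput. Geom.} 48 (2012), 658--668.

\bibitem{KSZ} M. Kwan, L. Sauermann, Y. Zhao, Extension complexity of low-dimensional polytopes, \textit{Trans. Amer. Math. Soc.} 375 (2022), 4209--4250.

\bibitem{Mat} J. Matou\v sek, Reporting points in halfspaces, \textit{Comput. Geom.} 2 (1992), 169--186.

\bibitem{Pad} A. Padrol, Extension complexity of polytopes with few vertices or facets, \textit{SIAM J. Discrete Math.} 30 (2016), 2162--2176.

\bibitem{Shi} Y. Shitov, Sublinear extensions of polygons, arXiv:1412.0728.

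\bibitem{Wol} T. Wolff, An improved bound for Kakeya type maximal functions, \textit{Rev. Mat. Iberoamericana} 11 (1995), 651--674.

\bibitem{Yan} M. Yannakakis, Expressing combinatorial optimization problems by linear programs, \textit{J. Comput. System Sci.} 43 (1991), 441--466.

\end{thebibliography}

\end{document}
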